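# Ruh–Vilms theorems for half-dimensional immersions in complex space forms of every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dorfmeister, Kobayashi and Ma characterized minimal and minimal Lagrangian surfaces in $\mathbb{CP}^2$ by primitive harmonicity of three Gauss maps. We prove, for every $n\ge 2$, that an $n$-dimensional immersion without complex tangents in $\mathbb{CP}^n$ or $\mathbb{CH}^n$ is minimal Lagrangian if and only if one Gauss map into a symmetric space is harmonic. The domain carries a canonical metric, which is conformal to the induced one when $n=2$. We also extend their three Gauss maps to all dimensions and compute their tension fields. For surfaces we replace "primitive harmonic" by "harmonic", treating every invariant metric. Closed examples show that some of the two-dimensional rigidity fails for every $n\ge3$.

## 1. Introduction

### Known results

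Ruh and Vilms [RV] proved that a submanifold of Euclidean space has harmonic Gauss map if and only if its mean curvature is parallel. For a surface $f$ in $\mathbb{CP}^2$ that has no complex points and lifts to $S^5$, Dorfmeister, Kobayashi and Ma [DKM, Theorem 3.6] proved:

1. The Gauss map into $SU(3)/U(1)$ is primitive harmonic if and only if $f$ is minimal Lagrangian.
2. The Gauss map into $SU(3)/T^2$ is primitive harmonic if and only if $f$ is minimal.
3. The Gauss map into $SU(3)/SO(3)$ is harmonic if and only if $f$ is minimal Lagrangian or flat homogeneous.

Primitivity is a first-order condition which implies harmonicity [B]. Statement 2 is a form of the twistor correspondence [ES]. For the Kähler–Einstein metric on $SU(3)/T^2$, Montiel and Urbano [MU] observed that the twistor lift is harmonic exactly when the mean curvature is holomorphic.

Dorfmeister, Hildebrand and Kobayashi [DHK] studied $n$-dimensional immersions in para-complex projective space and proved the analogues of 1–3, again only for $n=2$. The higher-dimensional results of this type that I know assume the Lagrangian condition. Examples are [RU] in $\mathbb C^n$ and the harmonicity of the Blaschke lift of a hyperbolic affine sphere [E, Theorem 4.11]. Here the Lagrangian condition will be a conclusion.

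### The Gauss maps

Let $\overline M=\mathbb{CP}^n$ ($\varepsilon=1$) or $\mathbb{CH}^n$ ($\varepsilon=-1$), with $n\ge2$. Let $\omega$ be its Kähler form and $G$ its group of holomorphic isometries. Let $f:M^n\to\overline M$ be an immersion of a connected manifold, with induced metric $g$. We assume that $f$ is **totally real**, meaning only that $TM\cap J\,TM=0$. No lift or orientation is assumed.

Define the skew endomorphism $A$ by $g(X,AY)=f^*\omega(X,Y)$. A $g$-orthonormal basis $e'$ of $T_xM$ has positive definite Hermitian Gram matrix $I+iA$. So $e'(I+iA)^{-1/2}$ is a unitary basis of $T_{f(x)}\overline M$. Its real span $L_x$ is a Lagrangian plane independent of $e'$. Put
$$\hat g=g\big((I+A^2)^{1/2}\,\cdot\,,\cdot\,\big).$$
If $f$ is Lagrangian, then $L=TM$ and $\hat g=g$. If $n=2$, then $\hat g$ is conformal to $g$, so the two metrics have the same harmonic maps. The volume density of $\hat g$ is the $J$-volume of Borrelli and Lotay–Pacini [LP1, LP2]. **Unless stated otherwise, harmonicity refers to $\hat g$.**

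We use three target spaces:

- $\mathsf R$ is the symmetric space of complete totally geodesic Lagrangian submanifolds of $\overline M$. It is $PU(n+1)/PO(n+1)$ or $PU(n,1)/PO(n,1)$, with the Killing metric $k$ normalized in §2.
- $\mathsf L=G/O(n)$ is the bundle of Lagrangian planes of $\overline M$.
- $\mathsf Z=G/(U(1)\cdot O(n))$ is the bundle of Lagrangian planes modulo phase.

The Gauss maps are:

- $\mathcal T(x)\in\mathsf R$, the submanifold through $f(x)$ tangent to $L_x$;
- $\mathcal N(x)\in\mathsf R$, the submanifold through $f(x)$ tangent to $JL_x$;
- $\mathcal G(x)=L_x\in\mathsf L$, and its class $\mathcal Z(x)\in\mathsf Z$.

For $\mathbb{CP}^2$, the maps $\mathcal G,\mathcal Z,\mathcal N$ are those of statements 1, 2, 3, up to finite coverings. The map $\mathcal T$ does not occur in [DKM]. We shall see that
$$\hat g=\varepsilon(\mathcal N^*k-\mathcal T^*k).\tag{1}$$
Thus $(\mathcal N,\mathcal T)$ is a spacelike immersion into $(\mathsf R\times\mathsf R,\ \varepsilon k\oplus(-\varepsilon k))$, and $\hat g$ is its induced metric.

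### New results

**Theorem A.** *For every $n\ge2$ and every totally real immersion $f:M^n\to\overline M$, the following are equivalent:*

1. *$\mathcal T$ is harmonic;*
2. *the immersion $(\mathcal N,\mathcal T)$ has zero mean curvature;*
3. *$f$ is minimal Lagrangian.*

Compared with [DKM], this holds in all dimensions, needs no primitivity, and has no exceptional flat family. Section 7 proves it for para-complex projective space too.

It is enough that $f$ be totally real at one point. Indeed, if $\mathcal T$ is harmonic on the open set of totally real points, that set equals the closed set of Lagrangian points. It is therefore all of $M$.

The tangent space of $\mathsf L$ at a plane $L$ has four summands. They correspond to moving the base point along $L$, moving it along $JL$, rotating $L$ by $SU(n)$, and multiplying $L$ by a phase. Scaling the Killing metric on them by nonzero reals $p,q,b,c$ gives an invariant metric $h_{p,q,b,c}$. Taking instead $p=q$ and $c=0$ gives a metric $h_{p,b}$ on $\mathsf Z$. For $\mathbb{CP}^n$, positive parameters give Riemannian metrics.

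In the next theorem $B$ is the second fundamental form of the subbundle $L\subset f^*T\overline M$, and $\beta=\operatorname{tr}B$ is the Maslov form. Both are defined in §3.

**Theorem B.** *Let $f:M^n\to\overline M$ be totally real, $n\ge2$.*

1. *If $b=p+q$ and $np\ne(n-1)b+c$, for example for $h_{1,1,2,1}$, then $\mathcal G$ is harmonic if and only if $f$ is minimal Lagrangian.*
2. *Give $M$ the induced metric $g$, and fix two metrics $h_{p,q,b,c}$ and $h_{p,q,b,c'}$ with $c\ne c'$. Then $\mathcal G$ is harmonic for both if and only if $f$ is minimal Lagrangian.*
3. *If $n\ge3$, then $\mathcal Z$ is harmonic for $h_{1,2}$ if and only if $f$ is minimal Lagrangian.*
4. *$\mathcal N$ is harmonic if and only if $f^*\omega(\beta^\sharp,\cdot)=0$ and $\operatorname{div}B=0$. In that case $f^*\omega$ is degenerate at every point. If $A^2$ is pointwise scalar, as it is for all surfaces, then $\mathcal N$ is harmonic if and only if $f$ is Lagrangian with parallel mean curvature.*

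**Theorem C.** *Let $f$ be an oriented surface in $\mathbb{CP}^2$ without complex points.*

1. *If its Gauss map into $SU(3)/U(1)$ is harmonic for any one invariant Riemannian metric, then $f$ is minimal Lagrangian or is locally an orbit of a maximal torus. For a Riemannian metric $h_{p,q,b,c}$ with $2p\neq b+c$, it is harmonic if and only if $f$ is minimal Lagrangian.*
2. *Give $SU(3)/T^2$ an invariant Riemannian metric, with weights $\lambda_1,\lambda_2$ on the horizontal root spaces and $b$ on the vertical one. If $b\ne\lambda_1+\lambda_2$, the Gauss map is harmonic if and only if $f$ is minimal. This includes the normal metric used in [DKM].*

The metrics excluded in part 2 include the Kähler–Einstein metric of [MU].

**Theorem D.** *For every $n\ge3$ there is a one-parameter family of closed, embedded, totally real, non-Lagrangian $n$-dimensional submanifolds of $\mathbb{CP}^n$ such that:*

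1. *$\mathcal N$ is harmonic, both for $\hat g$ and for $g$;*
2. *$\mathcal G$ is harmonic for $h_{p,q,b,c}$ whenever $3np=nq+(3n-4)b+4c$.*

So harmonicity of $\mathcal N$ forces the Lagrangian condition in $\mathbb{CP}^n$ exactly when $n=2$. The first assertion of Theorem C(1) also fails for $n\ge3$.

I do not know whether the equivalence of 1 and 3 in Theorem A holds with $g$ in place of $\hat g$ when $n\ge3$. Theorem B(2) is what is proved here for $g$.

## 2. Frames

### The Lie algebra

Use the Hermitian form $\varepsilon\bar x_0y_0+\sum_{j\ge1}\bar x_jy_j$ on $\mathbb C^{n+1}$. Modulo scalars, each element of $\mathfrak g$ is uniquely of the form
$$\begin{pmatrix}0&-\varepsilon v^*\\ v&Z\end{pmatrix},\qquad v\in\mathbb C^n,\quad Z\in\mathfrak u(n).$$
Thus $\mathfrak g=\mathbb C^n\oplus\mathfrak u(n)$, with
$$[Z,v]=Zv,\qquad [v,w]=\varepsilon\{wv^*-vw^*+(v^*w-w^*v)I\}.\tag{2}$$
Let $(\ ,\ )$ be the multiple of the Killing form with $(v,w)=\varepsilon\operatorname{Re}v^*w$. There is an orthogonal decomposition
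$$\mathfrak g=\mathfrak{so}(n)\oplus\mathbb R^n\oplus i\mathbb R^n\oplus i\,\mathrm{Sym}_0\oplus i\mathbb RI,\tag{3}$$
where $\mathrm{Sym}_0$ denotes the real trace-free symmetric matrices. The last four summands carry the weights $p,q,b,c$.

The group $G$ acts simply transitively on the unitary frames of $\overline M$. Under this identification, the two components of its Maurer–Cartan form are the solder form and the Levi-Civita connection form.

### Balanced frames

Let $e$ be a basis of $T_xM$ and $u$ a unitary basis of $T_{f(x)}\overline M$. Call $(e,u)$ *balanced* if $e=uS$ with
$$S=S^*>0,\qquad S^T=\bar S=S^{-1}.\tag{4}$$
The following lemma is an elementary case of Mostow's decomposition [M].

**Lemma 1.** *Smooth balanced frames exist locally. Any two differ by the simultaneous action of $O(n)$. In a balanced frame, $e$ is $\hat g$-orthonormal and $u$ spans $L$.*

*Proof.* Let $e'$ be $g$-orthonormal. Put $R=(I+A^2)^{1/2}$ and $e=e'R^{-1/2}$, which is $\hat g$-orthonormal. The Hermitian Gram matrix of $e$ is $R^{-1}(I+iA)$, and its conjugate is its inverse. Hence its positive square root $S$ satisfies (4), and $u=eS^{-1}=e'(I+iA)^{-1/2}$.

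Suppose that $eC$, with $C$ real, belongs to another balanced frame. Then $(C^TS^2C)(C^TS^{-2}C)=I$. With $W=CC^T$ this reads $WS^2W=S^2$, or $(SWS)^2=S^4$. Uniqueness of positive square roots gives $W=I$. So $C\in O(n)$, the new matrix in (4) is $C^TSC$, and the new unitary basis is $uC$. ∎

Write $S=P+iQ$ with $P,Q$ real. By (4), $P=\frac12(S+S^{-1})$ is positive definite and commutes with $Q$.

Fix a local balanced frame. We identify tangent vectors of $M$ with columns in $\mathbb R^n$ using $e$, and tangent vectors of $\overline M$ with columns in $\mathbb C^n$ using $u$. Then
$$df(X)=SX,\qquad f^*\omega(X,Y)=\operatorname{Im}(X^TS^2Y)=2X^TPQY.\tag{5}$$

The frame $u$ is a local map $F:M\to G$, and each Gauss map is a projection of $F$. The isotropy algebras and metric weights are:

| Map | Isotropy algebra | $(p,q,b,c)$ |
|---|---|---|
| $\mathcal T$ | $\mathfrak{so}(n)\oplus\mathbb R^n$ | $(0,1,1,1)$ |
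| $\mathcal N$ | $\mathfrak{so}(n)\oplus i\mathbb R^n$ | $(1,0,1,1)$ |
| $\mathcal Z$ | $\mathfrak{so}(n)\oplus i\mathbb RI$ | $(p,p,b,0)$ |
| $\mathcal G$ | $\mathfrak{so}(n)$ | $(p,q,b,c)$ |

Consequently
$$\varepsilon(\mathcal N^*k-\mathcal T^*k)(X,X)=|PX|^2-|QX|^2=\operatorname{Re}(X^TS^TSX)=\hat g(X,X),$$
which proves (1).

### Comparison with [DKM]

Let $\overline M=\mathbb{CP}^2$ and let $\mathfrak f$ be a local lift to $S^5$. The frame of [DKM] is $(-i\xi/|\xi|,-i\eta/|\eta|,\mathfrak f)$, where $\xi,\eta$ are the horizontal parts of $\mathfrak f_z,\mathfrak f_{\bar z}$. These are positive multiples of $e_1'\mp ie_2'$. Since $(1,\mp i)^T$ are eigenvectors of $A$,
$$\xi/|\xi|=(u_1-iu_2)/\sqrt2,\qquad \eta/|\eta|=(u_1+iu_2)/\sqrt2 .$$
So their frame is $F$ times a constant matrix. Their $U(1)$ rotates $(u_1,u_2)$, and their $T^2$ also changes its phase. Their map $\mathcal H_{3,1}$ is $\mathfrak f\mathfrak f^T-u_1u_1^T-u_2u_2^T$, the symmetric unitary matrix representing $\operatorname{span}_{\mathbb R}(\mathfrak f,iu_1,iu_2)$. Their three Gauss maps therefore cover $\mathcal G,\mathcal Z,\mathcal N$.

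## 3. The basic identity

Write
$$\alpha=F^{-1}dF=\theta+K+iB,\qquad \theta(X)=SX,$$
with $K_X$ real skew and $B_X$ real symmetric. A change of balanced frame conjugates $B$, so $\beta=\operatorname{tr}B$ is a global $1$-form. Up to sign it is the Maslov form of [LP1]. We also write $\beta$ for the column of its $\hat g$-dual $\beta^\sharp$. A subscript $k$ means evaluation on $e_k$.

Let $\nabla$ be the Levi-Civita connection of $\hat g$, and $w$ its skew connection matrix in the frame $e$. On matrix-valued forms, put $(\nabla_X\alpha)(Y)=X(\alpha(Y))-\alpha(\nabla_XY)$. Define
$$(\nabla'_XB)_Y=(\nabla_XB)(Y)+[K_X,B_Y],\qquad \operatorname{div}B=\sum_k(\nabla'_kB)_k .$$
By (2) and (5), the Maurer–Cartan equation gives
$$(\nabla_X\theta)(Y)+(K_X+iB_X)SY\quad\text{is symmetric in }X,Y,\tag{6}$$
$$(\nabla'_XB)_Y-(\nabla'_YB)_X=-\operatorname{Im}[SX,SY],\tag{7}$$
$$d\beta=-2\varepsilon(n+1)f^*\omega .\tag{8}$$
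Here (6) is the $\mathbb C^n$-component, (7) is the imaginary part of the $\mathfrak u(n)$-component, and (8) is the trace of (7).

The first part of the next lemma is classical, and the second is due to Lotay and Pacini [LP1]. We write $H$ for the trace of the second fundamental form of $f$.

**Lemma 2.** *If $f$ is Lagrangian, then $B$ is a totally symmetric cubic form, $H=J\beta^\sharp$, and $\operatorname{div}B=\nabla\beta$. A totally real immersion is minimal Lagrangian if and only if $\beta=0$.*

*Proof.* For a Lagrangian immersion $S=I$, $K=w$, and the second fundamental form is $iB_XY$. So $B$ is totally symmetric and $H=i\beta$. By (2), the right side of (7) vanishes. Hence the covariant derivative of $B$ is totally symmetric, and contraction gives $\operatorname{div}B=\nabla\beta$. Finally, $\beta=0$ implies $f^*\omega=0$ by (8). ∎

Define two vectors in $\mathbb C^n$:
$$\mathbf x=\sum_k\big((\nabla_k\theta)(e_k)+K_kSe_k\big),\qquad \mathbf y=i\sum_kB_kSe_k .$$
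Their sum is the tension field of $f:(M,\hat g)\to\overline M$. The choice of $\hat g$ makes their difference computable.

**Proposition 3.** *Every totally real immersion satisfies*
$$\mathbf x-\mathbf y=-iS\beta.\tag{9}$$

*Proof.* Put
$$\Gamma_X=S^{-1}X(S)-w_X+S^{-1}K_XS+iS^{-1}B_XS .$$
Since $(\nabla_X\theta)(Y)=(X(S)-Sw_X)Y$, the expression in (6) is $S\Gamma_XY$. Hence
$$\Gamma_XY=\Gamma_YX,\qquad \mathbf x+\mathbf y=S\sum_k\Gamma_ke_k .$$
Because $S^T=S^{-1}$, the first three terms of $\Gamma_X$ are skew-symmetric and the last is symmetric. Therefore
$$\Gamma_X+\Gamma_X^T=2iS^{-1}B_XS,\qquad \operatorname{tr}\Gamma_X=i\beta(X).$$
The first equation gives $2\mathbf y=S\sum_k(\Gamma_k+\Gamma_k^T)e_k$, so $\mathbf x-\mathbf y=-S\sum_k\Gamma_k^Te_k$. The $l$-th component of the last sum is
$$\sum_ke_k^T\Gamma_ke_l=\sum_ke_k^T\Gamma_le_k=\operatorname{tr}\Gamma_l=i\beta(e_l).\qquad∎$$

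## 4. Tension fields and the proofs of Theorems A and B

An invariant metric on any of our targets is given by $(\Lambda\,\cdot,\cdot)$. Here $\Lambda:\mathfrak g\to\mathfrak g$ is self-adjoint, commutes with the isotropy group, and has the isotropy algebra as its kernel.

The energy density of the Gauss map is $\frac12\sum_k(\Lambda\alpha_k,\alpha_k)$. Under a compactly supported variation $F\exp(s\zeta)$ we have $\dot\alpha=d\zeta+[\alpha,\zeta]$. So the first variation of energy is $-\int(E,\zeta)$, where
$$E=\sum_k\Big(\Lambda(\nabla_k\alpha)(e_k)+[\alpha_k,\Lambda\alpha_k]\Big).\tag{10}$$
Every local variation field of the Gauss map arises from some $\zeta$. Thus the Gauss map is harmonic if and only if $E=0$. The same criterion holds for any metric on $M$, using its own connection and orthonormal frame.

Let $\Lambda$ vanish on $\mathfrak{so}(n)$, have weights $b,c$ on the last two summands of (3), and act on $\mathbb C^n$ by
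$$\Lambda v=mv+\nu\bar v,\qquad m\in\mathbb R,\quad\nu\in\mathbb C .$$
The weights $p,q$ correspond to $m=(p+q)/2$ and $\nu=(p-q)/2$. Non-real $\nu$ is needed only in §5. Put
$$r=(b-c)/n,\qquad \tilde B=bB-r\beta I,$$
so that $\Lambda(iB)=i\tilde B$.

**Proposition 4.** *The components $E'\in\mathbb C^n$ and $E''\in\mathfrak u(n)$ of $E$ are*
$$E'=(2m-b)\mathbf y+i\big((r-m)S+\nu\bar S\big)\beta,\tag{11}$$
$$E''=i\operatorname{div}\tilde B+\varepsilon(n+1)(\nu-\bar\nu)I.\tag{12}$$

*Proof.* On $\mathbb C^n$ the operator $\Lambda$ commutes with $K_k$. So (10) and (2) give
$$\begin{aligned}E'&=\Lambda\mathbf x+i\sum_kB_k\Lambda(Se_k)-i\sum_k\tilde B_kSe_k\\ &=m(\mathbf x+\mathbf y)+\nu(\bar{\mathbf x}-\bar{\mathbf y})-b\mathbf y+irS\beta .\end{aligned}\tag{13}$$
Substituting (9) and its conjugate yields (11).

Since $[B_k,\tilde B_k]=0$, we have $E''=i\operatorname{div}\tilde B+\sum_k[Se_k,We_k]$ with $W=mS+\nu\bar S$. By (2),
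$$\sum_k[Se_k,We_k]=\varepsilon\{WS-SW^*+\operatorname{tr}(WS-SW^*)I\}.\tag{14}$$
By (4), $WS-SW^*=(\nu-\bar\nu)I$. This gives (12). ∎

For the weights $(p,q,b,c)$, Proposition 4 reads
$$E'=(p+q-b)\mathbf y+i(r-q)P\beta-(r-p)Q\beta,\qquad E''=i\operatorname{div}\tilde B.\tag{15}$$
If $f$ is Lagrangian, then $\mathbf y=i\beta$, and Lemma 2 gives
$$E'=i\Big(p-\frac{(n-1)b+c}{n}\Big)\beta,\qquad E''=i\big(b\nabla\beta-r(\operatorname{div}\beta)I\big).\tag{16}$$
In particular, *for a minimal Lagrangian immersion all four Gauss maps are harmonic, for all weights.* In that case $g=\hat g$.

**Proof of Theorem A.** For $\mathcal T$ the weights are $(0,1,1,1)$, so (15) becomes
$$E'=-iP\beta,\qquad E''=i\operatorname{div}B.\tag{17}$$
Since $P$ is invertible, harmonicity of $\mathcal T$ gives $\beta=0$. Then $f$ is minimal Lagrangian by Lemma 2. Thus 1 implies 3.

By (1), statement 2 says that both $\mathcal N$ and $\mathcal T$ are harmonic. So 2 implies 1, and 3 implies 2 by (16). ∎

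**Proof of Theorem B.** The "if" directions of parts 1–3 follow from (16). For the converses it suffices, by Lemma 2, to show $\beta=0$.

*Part 1.* When $b=p+q$, equation (15) gives $\operatorname{Im}E'=(r-q)P\beta$. Moreover $n(r-q)=np-(n-1)b-c\ne0$. So $E'=0$ forces $\beta=0$.

*Part 2.* Apply (10) with the metric $g$ and a $g$-orthonormal frame $e'$. The difference of the two operators $\Lambda$ sends $\alpha$ to $i\frac{c-c'}n\beta I$. So the two vectors $E'$ differ by
$$-i\,\frac{c-c'}{n}\;\theta\Big(\sum_k\beta(e'_k)e'_k\Big).$$
As $\theta$ is injective, this vanishes only if $\beta=0$.

*Part 3.* The weights are $(1,1,2,0)$, so $E'=i(\frac2n-1)S\beta$. For $n\ge3$ this vanishes only if $\beta=0$.

*Part 4.* The weights are $(1,0,1,1)$, so $E'=Q\beta$ and $E''=i\operatorname{div}B$. By (5), $Q\beta=0$ is equivalent to $f^*\omega(\beta^\sharp,\cdot)=0$. This proves the criterion.

If $\mathcal N$ is harmonic, then $\beta=0$ on the open set where $f^*\omega$ is nondegenerate. By (8), that set is empty. If $A^2$ is pointwise scalar, degeneracy means $A=0$. For a Lagrangian immersion the criterion reduces to $\nabla\beta=0$, which is $\nabla^\perp H=0$. ∎

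## 5. Surfaces: proof of Theorem C

Let $\overline M=\mathbb{CP}^2$ and use oriented frames. The targets are $G/SO(2)$, which is covered by $SU(3)/U(1)$, and the flag manifold $G/T^2$. Put
$$j=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \sigma=ij.$$
Then $S=\cosh t\,I+\sinh t\,\sigma$ for a real function $t$, which vanishes exactly at the Lagrangian points.

Under $SO(2)$, the summands $\mathbb C^2$, $i\,\mathrm{Sym}_0$ and $i\mathbb RI$ have rotation weights $1$, $2$ and $0$. They are therefore orthogonal for every invariant metric. The self-adjoint real-linear maps of $\mathbb C^2$ commuting with $j$ are
$$v\mapsto mv+m'\sigma v+\nu\bar v,\qquad m,m'\in\mathbb R,\quad\nu\in\mathbb C .$$
So the invariant metrics on $G/SO(2)$ are described by $(m,m',\nu,b,c)$, with $b,c>0$ in the Riemannian case. Those on $G/T^2$ have $\nu=c=0$ and $\lambda_{1,2}=m\pm m'$.

Write $B=B^0+\frac12\beta I$, and put $\chi=\sum_kB^0_ke_k\in\mathbb R^2$. Trace-free symmetric matrices anticommute with $j$, so $B^0_kS=\bar SB^0_k$. With (9) this gives
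$$\mathbf y=i(\bar S\chi+\tfrac12S\beta),\qquad \mathbf x=i(\bar S\chi-\tfrac12S\beta).\tag{18}$$
Since $\hat g$ is conformal to $g$ and $\mathbf x+\mathbf y=2i\bar S\chi$, the surface is minimal if and only if $\chi=0$.

The parameter $m'$ does not affect $E$. Its coefficient in the first line of (13) is
$$\sigma\mathbf x+i\sum_kB_k\sigma Se_k=\sigma\mathbf x+i\sigma(-\bar S\chi+\tfrac12S\beta)=0.$$
Its contribution to (14) vanishes because $\sigma S$ is Hermitian and commutes with $S$. So (11) and (12) hold for all invariant metrics. By (18), the equation $E'=0$ becomes
$$(2m-b)\chi+\nu\beta-\tfrac c2S^2\beta=0.\tag{19}$$

**Part 1.** Suppose the Gauss map is harmonic. The imaginary part of (19) is
$$\big((\operatorname{Im}\nu)I-\tfrac c2\sinh(2t)\,j\big)\beta=0 .$$
This matrix is invertible unless $\operatorname{Im}\nu=t=0$.

If $\operatorname{Im}\nu\ne0$, then $\beta\equiv0$. This contradicts the trace of $E''=0$, which is $c\operatorname{div}\beta+12\operatorname{Im}\nu=0$. Hence $\nu$ is real, and $\beta=0$ on the open set $\{t\ne0\}$. By (8) that set is empty, so $f$ is Lagrangian.

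Now (16) applies with $p=m+\nu$. We obtain a complete criterion: *the Gauss map is harmonic if and only if $\nu$ is real, $f$ is Lagrangian, $\nabla\beta=0$, and $(2p-b-c)\beta=0$.*

It remains to identify the case $\nabla\beta=0$, $\beta\neq0$. Then $M$ is flat, and locally we can choose a parallel frame, so that $K=0$. By (7), the trace-free part of the cubic form $B$ is the real part of a holomorphic cubic differential. The Gauss equation gives $|B|^2=2+|\beta|^2$. So this differential has constant length, and hence is constant in flat coordinates. Thus $\alpha$ has constant commuting coefficients, and $f$ is locally an orbit of a maximal torus.

**Part 2.** Here $\nu=c=0$, and the equations are
$$(\lambda_1+\lambda_2-b)\chi=0,\qquad \operatorname{div}B^0=0 .$$
So harmonicity implies minimality.

Conversely, suppose $\chi=0$. Writing out entries shows that this means $B^0_{jX}=B^0_Xj$ for all $X$. By (2), $[Se_1,Se_2]$ is a complex linear combination of $I$ and $j$. So (7) gives $(\nabla'_1B^0)_2=(\nabla'_2B^0)_1$. As $j$ is parallel for both connections,
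$$\operatorname{div}B^0=\big(-(\nabla'_1B^0)_2+(\nabla'_2B^0)_1\big)j=0.\qquad∎$$

## 6. Examples: proof of Theorem D

Let $\mathfrak A=M_2(\mathbb C)\oplus\mathbb C^{n-3}$, viewed as an algebra of block diagonal matrices. With the Hermitian product $\operatorname{tr}(X^*Y)$ it is isometric to $\mathbb C^{n+1}$. Let $\mathfrak A_h$ be its Hermitian part and $U=U(2)\times T^{n-3}$ its unitary group. For $t>0$ put
$$a=\operatorname{diag}(a_1,\dots,a_{n-1})=\rho\operatorname{diag}(\sqrt2e^t,\sqrt2e^{-t},1,\dots,1),$$
where $\rho>0$ is chosen so that $|a|=1$. Since $a$ is invertible,
$$f:M=U/S^1\to\mathbb P(\mathfrak A),\qquad f(\gamma)=[\gamma a],$$
is an equivariant embedding of a closed $n$-manifold. Let $\Pi$ be the orthogonal projection onto $a^\perp$.

**A balanced frame at the identity.** Let $d_1,\dots,d_{n-2}$ be an orthonormal basis of the real diagonal matrices orthogonal to $a$. For $k\le n-2$ put $u_k=id_k$ and $X_k=id_ka^{-1}$. In the $2\times2$ block put
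$$u_{n-1}=\tfrac1{\sqrt2}\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad u_n=\tfrac1{\sqrt2}\begin{pmatrix}0&i\\i&0\end{pmatrix},\qquad X_k=\frac{u_k}{\sqrt{a_1a_2}}\quad(k=n-1,n).$$
For all $k$ we have $X_ka\perp a$ and
$$e_k:=df(X_k)=X_ka=Su_k,\qquad\text{where } SY=a^{-1/2}Ya^{1/2}.$$
The operator $S$ is positive on $a^\perp$. Complex conjugation in the basis $u$ is $Y\mapsto-Y^*$, and it conjugates $S$ to $S^{-1}$. So $f$ is totally real and $(e,u)$ is balanced. Since $a_1\ne a_2$, we have $S\ne I$, and $f$ is nowhere Lagrangian.

The plane $L$ is the skew-Hermitian part of $a^\perp$. Thus $\mathbb Ra\oplus iL=\mathfrak A_h$, and $\mathcal N(\gamma)$ is the projectivization of $\gamma\mathfrak A_h$.

**Part 1.** For skew-Hermitian $X\in\mathfrak A$,
$$e^{sX}\mathfrak A_h=e^{sX/2}\,\mathfrak A_h\,e^{sX/2}.$$
The generator $Y\mapsto\frac12(XY+YX)$ of the right side is a skew-Hermitian operator taking $\mathfrak A_h$ to $i\mathfrak A_h$. It is therefore an infinitesimal transvection of $\mathsf R$ at $\mathcal N(1)$. Hence $s\mapsto\mathcal N(\gamma e^{sX})$ is a geodesic for all $\gamma$ and $X$.

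Take any left-invariant metric on $M$ and a left-invariant orthonormal frame $Y_k$. By the preceding paragraph, the tension field of $\mathcal N$ is $-d\mathcal N(\sum_k\nabla_{Y_k}Y_k)$. The sum vanishes because the compact group $M$ is unimodular. Both $g$ and $\hat g$ are left-invariant, which proves part 1. By Theorem B(4), it follows that $\operatorname{div}B=0$.

**Part 2.** In the equivariant frame, $\alpha(X_k)$ is left multiplication by $X_k$. The commutator with $X_k$ preserves $\mathfrak A_h$ and $i\mathfrak A_h$, while the anticommutator exchanges them. Hence
$$iB_kY=\tfrac12\Pi(X_kY+YX_k),\qquad i\beta(e_k)=\operatorname{tr}(\mu X_k),$$
where $\mu=\operatorname{diag}(2,2,1,\dots,1)$. Using $\sum_kd_k^2=I-a^2$, we obtain
$$\mathbf y=-\Pi\Big(a^{-1}+\frac{a_1+a_2}{2a_1a_2}\operatorname{diag}(1,1,0,\dots,0)\Big),\qquad i\beta=-\Pi(\mu a^{-1}).$$
Subtract $a/\rho^2$ inside each projection and use $a_1a_2=2\rho^2$. This gives
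$$i\beta=\frac{a_1-a_2}{\rho^2}\,\Pi\operatorname{diag}(1,-1,0,\dots,0),\qquad \mathbf y=\tfrac34\,i\beta .$$
Since $\beta$ is diagonal, $P\beta=\beta$ and $Q\beta=0$. So (15) becomes
$$E'=i\big(\tfrac34(p+q-b)+r-q\big)\beta,\qquad E''=0.$$
The coefficient vanishes exactly when $3np=nq+(3n-4)b+4c$. ∎

## 7. The para-complex case

Replace $\mathbb C$ in §2 by $\mathbb R[\iota]$, where $\iota^2=1$ and $\bar\iota=-\iota$. Then $\overline M$ is para-complex projective space, and the two values of $\varepsilon$ give the two signs of its neutral metric. The space $\mathsf R$ becomes the orbit of the standard real form. It is locally $SL(n+1,\mathbb R)/SO(n+1)$ or $SL(n+1,\mathbb R)/SO(n,1)$.

Let $f:M^n\to\overline M$ have positive definite induced metric $g$. A $g$-orthonormal frame $e'$ has Gram matrix $I+\iota A$ with $A$ skew. Put
$$R=(I-A^2)^{1/2},\qquad P=\big(\tfrac12(I+R^{-1})\big)^{1/2},\qquad Q=\tfrac12P^{-1}R^{-1}A,\qquad S=P+\iota Q.$$
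Then $Q^2=\frac12(R^{-1}-I)$. It follows that $S^2=R^{-1}(I+\iota A)$ and $S^T=\bar S=S^{-1}$.

Set $e=e'R^{-1/2}$, $u=eS^{-1}$ and $\hat g=g(R\,\cdot,\cdot)$. The frame $u$ is para-unitary and is determined up to $O(n)$. It defines $\mathcal T$ and $\mathcal N$ as before.

**Theorem A′.** *Theorem A holds for these immersions, for every $n\ge2$.*

*Proof.* The derivations of (1), (6)–(8), Lemma 2 and Propositions 3 and 4 use only the relations $S^T=\bar S=S^{-1}$ and the fact that $i$ is an invertible scalar with $\bar i=-i$ and $i^2\in\mathbb R$. They remain valid with $\iota$ in place of $i$, where $\operatorname{Im}$ denotes the coefficient of $\iota$.

For $\mathcal T$, equation (11) gives $E'=-\frac12\iota(S+\bar S)\beta=-\iota P\beta$, and $P$ is invertible. So harmonicity forces $\beta=0$, and $f$ is minimal Lagrangian. Conversely, a minimal Lagrangian immersion has $\beta=0$ and $\operatorname{div}B=0$. Then (11) and (12) vanish for both $\mathcal T$ and $\mathcal N$. ∎
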